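\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cum}[1]{\langle\langle #1\rangle\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{Approach of a passive scalar to equilibrium at large scales:\\ exact exponents in the Kraichnan model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kraichnan scalar at scales $\ell$ much larger than the pumping scale $L$, for pumping of zero total charge and a velocity structure function proportional to $r^{2-\gamma}$. No expansion in $2-\gamma$ or $1/d$ is used. For $\gamma<\min(1,d/3)$ we prove that the fourth cumulant of the coarse-grained scalar decays as $(L/\ell)^{3\gamma}$, and we find its amplitude. The four-point function has the exponent $2d+3\gamma$, and the Wick-ordered moments of all orders divisible by four scale normally. In two and three dimensions, the cumulant decays with an exponent below $d$ if and only if $\gamma<d/3$. These results correct the exponents predicted by Falkovich and Fouxon. The leading correlations come from the action of strain on the dissipation field, which is absent at first order in $2-\gamma$.
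\end{abstract}

\maketitle

A direct cascade sends no flux to scales larger than the pumping scale $L$, so one expects thermal equilibrium there. For a passive scalar the spectrum does show equipartition \cite{FGV}. Higher correlation functions are less simple, because the velocity couples distant regions. At small scales they are governed by zero modes, the statistical integrals of motion of groups of particles, and their scaling is anomalous \cite{GK,CFKL,slow}. One would like to know what governs them at large scales, and how fast equilibrium is approached.

Falkovich and Fouxon \cite{FF} posed this question for the Kraichnan model with a non-smooth velocity; the smooth case had been treated in \cite{BFLL}. For pumping of zero charge they made two predictions. The first is that the $n$-point function decays with the anomalous exponent $\sigma_n=nd/2+2\delta$, where $\delta>2$ is the positive root of
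\[
\delta(\delta+d-\gamma)=2d(d+1-\gamma)/(d-1).
\]
The second is that the fourth cumulant of the scalar coarse-grained over the scale $\ell$ decays as $(L/\ell)^{2\gamma}$ when $2\gamma<d$. These were inferred from an expansion for two distant pairs of points and from the first order in $\xi=2-\gamma$. The second prediction was found to fit simulations in the two-dimensional inverse cascade \cite{CS}, and the nature of the large-scale modes was discussed further in \cite{MM}. Rigorous work has given upper bounds on correlation functions \cite{Hak} and sharp results on mean square increments and mean dissipation \cite{GGM,DGP}. We know of no proof of a large-scale exponent for zero-charge pumping beyond the second moment. Here we obtain such exponents, and they differ from both predictions.

The scalar obeys $\partial_t\theta+v\cdot\nabla\theta=\phi$ in $d\ge2$ dimensions. The velocity is Gaussian and white in time \cite{Kra}, with the covariance $\delta(t)[K_0\delta_{\alpha\beta}-K_{\alpha\beta}(r)]$, where
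\[
K_{\alpha\beta}(r)=\frac{D|r|^{2-\gamma}}{d-1}\left[(d+1-\gamma)\delta_{\alpha\beta}-(2-\gamma)\hat r_\alpha\hat r_\beta\right],\qquad 0<\gamma<2 .
\]
The pumping is Gaussian and independent of $v$, with the covariance $\delta(t)\chi(r)$. We assume that $\chi\ne0$ is smooth and isotropic, that it decays with its derivatives faster than any power, and that its charge $\int\chi\,dr$ is zero. We set $D=L=1$. The pair function then solves $\hat LF_2=-\chi$ with $\hat L=K_{\alpha\beta}\partial_\alpha\partial_\beta$, and it also decays faster than any power.

As in \cite{FF}, the diffusivity is zero and the outer scale is infinite. Only velocity differences matter, so we may use the frame where $v(0,t)=0$. Let $f_t$ be the unforced scalar that starts from $f$, that is, the statistical solution of \cite{LR}. We use two of its standard properties \cite{FGV,LR}, both elementary at finite diffusivity. First, its $L^1$, $L^2$ and $L^\infty$ norms do not increase with time in any realization. Second, it solves the transport equation in the weak It\^o sense. For a translation-invariant test function $U(r_1,\dots,r_n)$ this gives
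\begin{equation}
\frac{d}{dt}\int U\prod_if_t(r_i)\,dr_i=\int\Big[\cL_nU+\sum_iv(r_i,t)\cdot\nabla_iU\Big]\prod_if_t(r_i)\,dr_i ,\label{ito}
\end{equation}
where $\cL_n=-\sum_{i<j}K_{\alpha\beta}(r_{ij})\nabla_{i\alpha}\nabla_{j\beta}$ and the term with $v$ is a martingale increment.

The coarse-grained scalar is $\theta_\ell=\ell^{-d/2}\int\theta(r)f(r/\ell)\,dr$. The filter $f\neq0$ may be any linear combination of compactly supported Lipschitz functions and the indicator of the unit ball. Our first three results hold for
\begin{equation}
0<\gamma<\min(1,d/3),\label{range}
\end{equation}
which in three dimensions includes the Richardson value $\gamma=2/3$.

(I) \emph{For some $\eta>0$, as $\ell\to\infty$,}
\begin{gather}
\cum{\theta_\ell^4}=c_\chi J(f)\,\ell^{-3\gamma}\left[1+O(\ell^{-\eta})\right],\label{main}\\
c_\chi=\frac{12\,a_0}{d^4(d+2)^2}\int_0^\infty k^2(t)\,dt,\qquad
J(f)=\int_0^\infty\!dt\iint\frac{\av{\cD(R,t)\cD(R',t)}}{|R-R'|^{2\gamma}}\,dR\,dR' .\nonumber
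\end{gather}
\emph{Both $c_\chi$ and $J(f)$ are finite and strictly positive.}

Here $\cD$ is the dissipation density of $f_t^2$, constructed in Appendix \ref{A}. The number $a_0$ is the sum of squares of the components of the strain covariance at $|z|=1$. That covariance is $A_{\alpha\mu,\beta\nu}(z)=\partial_\mu\partial_\nu K_{\alpha\beta}(z)$, symmetrized in $\alpha\mu$ and in $\beta\nu$. The function $k$ is found from the two-particle propagator:
\[
k(t)=\int|x|^\gamma G(|x|,t)\,dx,\qquad
e^{t\hat L}\big[|x|F_2'(|x|)\,Y_{\alpha\mu}\big]=G(|x|,t)\,Y_{\alpha\mu},\qquad
Y_{\alpha\mu}=\hat x_\alpha\hat x_\mu-\frac{\delta_{\alpha\mu}}d .
\]

(II) \emph{For smooth filters $f_1,\dots,f_4$ with disjoint supports, the quantity}
\[
\ell^{2d+3\gamma}\int F_4(\ell r_1,\dots,\ell r_4)\prod_if_i(r_i)\,dr_i
\]
\emph{has a finite limit, and this limit is nonzero for some choice of the filters.} In this smeared sense, the four-point function $F_4$ has the exponent $\sigma_4=2d+3\gamma$.

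(III) \emph{Let colons denote Wick ordering with respect to $F_2$. For every $n\ge2$ and large $\ell$,}
\begin{equation}
|\av{:\!\theta_\ell^{2n}\!:}|+|\cum{\theta_\ell^{2n}}|\le C_n\ell^{-3\gamma n/2},\qquad
\av{:\!\theta_\ell^{2n}\!:}\ge c_n\ell^{-3\gamma n/2}\quad\text{for even }n,\label{high}
\end{equation}
\emph{with $c_n>0$.} Polarizing the first bound gives $\sigma_{2n}\ge n(d+3\gamma/2)$.

(IV) \emph{If $d=2$ or $3$ and $d/3\le\gamma<2$, then $0\le\cum{\theta_\ell^4}\le C_\eta\ell^{-d+\eta}$ for every $\eta>0$.}

A field with a finite correlation radius generically has a fourth cumulant of order $\ell^{-d}$. By (I) and (IV), in $d=2,3$ the decay exponent is smaller than $d$ exactly when $\gamma<d/3$, and the law $\ell^{-2\gamma}$ fails throughout the range $2\gamma<d$. In the range (\ref{range}), the formula $\sigma_{2n}=nd+2\delta$ fails for $n=2$ and for all $n>4\delta/3\gamma$. For example, at $d=3$ and $\gamma=2/3$ the cumulant decays as $\ell^{-2}$ instead of $\ell^{-4/3}$, and $\sigma_4$ equals $8$ instead of about $10.4$.

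The derivation starts from an exact formula. Rescale lengths by $\ell$ and put
\[
\epsilon=1/\ell,\qquad\tau=\epsilon^\gamma,\qquad F_\epsilon(x)=\epsilon^{-d}F_2(x/\epsilon),\qquad\chi_\epsilon=-\hat LF_\epsilon .
\]
Write $(g)_t=\iint g(r_{12})f_t(r_1)f_t(r_2)\,dr_1dr_2$. Transporting the filter backward in time shows that, for a given velocity, $\theta_\ell$ is Gaussian with the variance $Q=\int_0^\infty(\chi_\epsilon)_t\,dt$. Applying (\ref{ito}) to $(F_\epsilon)_t$ gives $Q=(F_\epsilon)_0+M$, where
\[
M=\int_0^\infty\!dt\iint[v(r_1,t)-v(r_2,t)]\cdot\nabla F_\epsilon(r_{12})\,f_t(r_1)f_t(r_2)\,dr_1dr_2 .
\]
All deviations from Gaussianity are contained in this stochastic integral:
\begin{equation}
\av{:\!\theta_\ell^{2n}\!:}=(2n-1)!!\,\av{M^n},\qquad\cum{\theta_\ell^{2n}}=(2n-1)!!\,\cum{M^n}\quad(n\ge2).\label{wick}
\end{equation}

Describe two pairs of points by $r_{1,2}=R\pm x/2$, $r_{3,4}=R'\pm y/2$ and $z=R-R'$. With $\Delta_xf(R)=f(R+x/2)-f(R-x/2)$, define
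\[
[U]_t=\frac14\int U(x,y,z)\,|\Delta_xf_t(R)|^2\,|\Delta_yf_t(R')|^2\,dx\,dy\,dR\,dR' .
\]
We call a kernel $U$ \emph{neutral} if its integral over each single $r_i$ vanishes. For a neutral kernel, $[U]_t$ equals the integral on the left of (\ref{ito}), as one sees by expanding the squares. Incompressibility makes the kernel of the quadratic variation of $M$ neutral, as in the increment form of the flux \cite{DR}. Therefore
\begin{equation}
\cum{\theta_\ell^4}=3\int_0^\infty\av{[S]_t}\,dt,\qquad S=C_{\alpha\beta}(x,y,z)\,\partial_\alpha F_\epsilon(x)\,\partial_\beta F_\epsilon(y),\label{exact}
\end{equation}
where $C$ is the covariance of the velocity differences across the two pairs.

The appendices evaluate (\ref{exact}) with error bounds. The mechanism is as follows. For distant pairs $C_{\alpha\beta}\approx x_\mu y_\nu A_{\alpha\mu,\beta\nu}(z)$, so $M$ couples the strain to the quadrupole part of $|\Delta_xf_t|^2$ at $|x|\sim\epsilon$. The isotropic part, of order $\epsilon^\gamma\cD$, drops out. The quadrupole part has two sources. One is the anisotropy inherited from large scales, which is of order $\epsilon^\delta$ and gives the zero mode of \cite{FF}. The other is the deformation of the isotropic part by the strain during its lifetime $\epsilon^\gamma$. The strain is white in time, so this part is of order $\epsilon^\gamma\epsilon^{\gamma/2}$. Its square gives (\ref{main}), and it dominates because $3\gamma<2\delta$.

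This also locates the difference from \cite{FF}. In the expansion for two distant pairs, the second-order term has an isotropic part whose tail at $|x|,|y|\gg L$ is proportional to
\[
|z|^{-2\gamma}\int_0^\infty\partial_tp_t(x)\,\partial_tp_t(y)\,dt ,
\]
where $p_t$ is the distribution of the separation of two particles released together. This expression has the degree $-2d-3\gamma$. At fixed $x,y$ it is smaller than the first-order term, but it is the larger one when all distances grow together. It is of order $\xi^2$, so the first order in $\xi$ misses it. The second-order term also has zero integral over $x$ and $y$, since advection conserves the total amount of scalar. It therefore produces no $\ell^{-2\gamma}$ term in the cumulant. The law $r^{-2\gamma}$ proposed in \cite{FF} for the correlation of $\theta^2$ involves no such integral and is not contradicted here.

Thus the equilibrium range does carry long-range correlations, but in the range (\ref{range}) their leading scaling is normal: the Wick-ordered moment of order $4n$ scales as the $n$-th power of the fourth cumulant. We have only upper bounds for the moments of order $4n+2$, for the cumulants above the fourth, and in the range of (IV). The flow simulated in \cite{CS} is correlated in time, and our results do not apply to it. They do show that the exponent $4/3$ measured there is not that of the Kraichnan model with $d=2$, $\gamma=2/3$, where it is at least $2$.

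\appendix

\section{Calculation of the fourth cumulant}\label{A}

We split the four-particle operator into the motion within two pairs and their coupling, as in \cite{CFKL,FF}. We then control the coupling by correcting the test functions, a method that goes back to \cite{PSV}. Standard martingale inequalities are taken from \cite{RY}.

We write $\|X\|_p=\av{|X|^p}^{1/p}$, and $\av{\cdot}_t$ for the average conditioned on the velocity up to time $t$. The constants in $\lesssim$ may depend on $d,\gamma,\chi,f,p$ and $\eta$. The number $\eta>0$ is small and may decrease from line to line. To a time scale $s$ we associate the length $\lambda=s^{1/\gamma}$. We put $\bar s=\min(s,1)$, $\nu=\gamma/d$ and $\cE(t)=\int f_t^2\,dr$.

\subsection{Two-particle propagator}

A \emph{profile of size $s$} is a function $g(x)=\lambda^{-d}\tilde g(x/\lambda)$ such that $\tilde g$ contains only the angular harmonics $l=0,2,4$ and
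\[
|x|^j|\nabla^j\tilde g(x)|\le C_{jN}(1+|x|)^{-N}\qquad\text{for all }j,N\text{ and }x\ne0 .
\]
The constants are uniform in all the families used below. The function $F_\epsilon$ is a profile of size $\tau$, because $F_2'(r)=-r^{\gamma-d-1}\int_0^r\chi(y)y^{d-1}dy$. The normalized solution
\[
p_s(x)\propto s^{-d/\gamma}\exp(-|x|^\gamma/\gamma^2s)
\]
of $\partial_sp=\hat Lp$ is a profile of size $s$, and so is $s\partial_sp_s$. Put $q(g)=\int|x|^\gamma g\,dx$. Since $\hat L|x|^\gamma=\gamma d$, we have $q(\partial_sp_s)=\gamma d$.

Profiles may be used in (\ref{ito}) although they are not smooth at $x=0$. Indeed, $f_t$ is bounded, and a cutoff at $|x|\sim\rho$ changes the drift and the noise by $O(\rho^{d-\gamma})$.

Let $g$ be a profile of size $s_0$ and let $g_s=e^{(s-s_0)\hat L}g$. We claim that
\begin{equation}
g_s=(s_0/s)^\kappa\times(\text{a profile of size }s),\qquad s\ge s_0,\label{prop}
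\end{equation}
where
\[
\kappa=\begin{cases}1&\text{if }\int g=0,\\ \delta/\gamma&\text{if $g$ contains only }l=2,\\ 2&\text{if }\int g=q(g)=0\text{ and }\gamma\le1.\end{cases}
\]

To prove this, scale to $s_0=1$ and put $t=s-1$. In the sector $l$, the kernel of $e^{t\hat L}$ with respect to $r'^{d-1}dr'$ is \cite{Kra,CFKL}
\[
\frac{(rr')^{(\gamma-d)/2}}{\gamma t}\exp\Big(-\frac{r^\gamma+r'^\gamma}{\gamma^2t}\Big)I_{\mu_l}\Big(\frac{2(rr')^{\gamma/2}}{\gamma^2t}\Big)
=\frac{(rr')^{\delta_l}}{t^{(d+2\delta_l)/\gamma}}\,\Phi_l\Big(\frac{r^\gamma}t,\frac{r'^\gamma}t\Big).
\]
Here $\mu_l=(2\delta_l+d-\gamma)/\gamma$, with $\delta_0=0$, $\delta_2=\delta$ and $\delta_4>\delta$. The function $\Phi_l(a,b)$ is entire. For $a,b\ge0$, it and its derivatives are bounded by polynomials times $\exp[-(\sqrt a-\sqrt b)^2/\gamma^2]$.

For $t\ge1$, the sectors $l\ge2$ therefore carry the factor $t^{-\delta_l/\gamma}$. In the sector $l=0$ we expand $\Phi_0$ in $r'^\gamma/t$. The first two terms are proportional to $\int g$ and $q(g)/t$, and the remainder is $O(t^{-2})$. Since $\delta>2$, this gives (\ref{prop}).

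For $t\le1$ we use $|I_\mu(y)|\lesssim|y|^\mu(1+|y|)^{-\mu-1/2}e^{{\rm Re}\,y}$ for ${\rm Re}\,y\ge0$, together with Cauchy's formula in $t$. They bound each kernel, and its derivatives $(t\partial_t)^j$, by a constant times the Markov kernel $l=0$ at a comparable time. Hence $(t\partial_t)^je^{t\hat L}$ preserves boundedness and rapid decay. Radial derivatives follow from the scaling identity $r\partial_r\,e^{t\hat L}=e^{t\hat L}r\partial_r-\gamma t\partial_te^{t\hat L}$.

\subsection{Equation for two pairs}

Define
\begin{gather*}
\omega_s(x)=\lambda^{-d}|x/\lambda|^{-\gamma}(1+|x/\lambda|)^{-3d},\qquad
\Omega_b=(\lambda+|z|)^{-b}\omega_s(x)\omega_s(y),\\
e_s(R)=\int\omega_s(x)|\Delta_xf_t(R)|^2dx,\qquad
N_b(s,t)=\iint|z|^{-b}e_s(R)e_s(R')\,dR\,dR' .
\end{gather*}
For $b\ge d$, replace $|z|$ by $\lambda+|z|$ in $N_b$. If $U=O(\Omega_b)$, then $|[U]_t|\lesssim N_b$. We measure the increments by
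\[
m(s,t)=\tfrac12\iint p_s(x)|\Delta_xf_t(R)|^2dx\,dR=\cE(t)-(p_s)_t .
\]
The Fourier transform of $p_s$ satisfies $1-\hat p_s(k)\asymp\min(1,\lambda^2k^2)$. So $\int|\Delta_xf_t|^2dR\lesssim(1+|x|/\lambda)^2m$, which gives $\int e_s\lesssim m\lesssim\cE$. Also $e_s\lesssim1$. Splitting the integral over $R'$ at $|z|=m^{1/d}$, we get for $b<d$
\begin{equation}
\sup_R\int|z|^{-b}e_s(R')\,dR'\lesssim m^{1-b/d},\qquad N_b\lesssim m^{2-b/d}.\label{crude}
\end{equation}
At $t=0$ and $\lambda\le1$, the function $e_s$ is of order one only in a layer of thickness $\lambda$ around the unit sphere, with integrable tails. The Lipschitz part of $f$ adds $O(\lambda^2)$. Hence
\begin{equation}
m(s,0)\lesssim\lambda,\qquad N_b(s,0)\lesssim\lambda^{\min(2,\,d+1-b)-\eta}.\label{init}
\end{equation}
In the range (\ref{range}) this gives $m(s,0)\lesssim s$ and $N_\gamma(s,0)\lesssim s^{2+\eta}$ for all $s$.

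Let $v_x=v(r_1)-v(r_2)$, $v_y=v(r_3)-v(r_4)$ and $v_z=[v(r_1)+v(r_2)-v(r_3)-v(r_4)]/2$. Then $\cL_4=\frac12\sum{\rm cov}(v_i,v_j)\,\partial_i\partial_j$, summed over $i,j\in\{x,y,z\}$. The terms $xx$ and $yy$ are $\hat L_x$ and $\hat L_y$. For $|z|\ge\lambda+2|x|+2|y|$, Taylor expansion of $K$ reduces the other terms to
\begin{equation}
\hat B=A_{\alpha\mu,\beta\nu}(z)\,x_\mu\partial_{x_\alpha}y_\nu\partial_{y_\beta}
+\partial_\mu K_{\alpha\beta}(z)\,(x_\mu\partial_{x_\alpha}+y_\mu\partial_{y_\alpha})\partial_{z_\beta}
+K_{\alpha\beta}(z)\,\partial_{z_\alpha}\partial_{z_\beta}.\label{B}
\end{equation}
The relative error is $O[(|x|+|y|)^2/|z|^2]$ in the first two terms and $O[(|x|+|y|)^\xi/|z|^\xi]$ in the last. For smaller $|z|$ we use the Cauchy--Schwarz inequality. The standard deviations of $v_x$, $v_y$ and $v_z$ are at most of order $|x|^{\xi/2}$, $|y|^{\xi/2}$ and $(|x|+|y|+|z|)^{\xi/2}$. Powers of $1+|x|/\lambda$ and $1+|y|/\lambda$ are absorbed by the rapid decay of profiles. In particular, for any profile $g$ of size $s$,
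\begin{equation}
|C(x,y,z)|\,|\nabla g(x)|\,|\nabla g(y)|\lesssim\Omega_\gamma .\label{Cbound}
\end{equation}

We now build neutral kernels. Let $g,h$ be profiles of size $s$ with zero integral. Let $w(z)$ be homogeneous of degree $-a<0$ and smooth for $z\ne0$. Put $w_s=w(z)\zeta(z/\lambda)$, where $\zeta$ is smooth and radial, vanishes for $|z|<1$ and equals one for $|z|>2$. Let $\bar f$ be the average of $f$ with a smooth radial weight supported in a ball of radius $\lambda$. The field
\[
X_g(R)=\int g(x)\Big\{f(R+x/2)f(R-x/2)-(2f\bar f-\bar f^2)(R+x/2)\Big\}dx
\]
is unchanged when a constant is added to $f$. Hence the kernel $W$ of the quartic form $\iint w_sX_g(R)X_h(R')\,dR\,dR'$, symmetrized within each pair, is neutral. It satisfies
\begin{equation}
W=g(x)h(y)w_s(z)+W',\qquad W'=O(\lambda^2\Omega_{a+2}).\label{W}
\end{equation}
Indeed, every term of $W'$ contains $\int g(x)w_s(z+x/2)\,dx$, or its analogue with $h$ or with both profiles. The profiles are even and have zero integral, so this brings two derivatives of $w_s$. The bound on $W'$ is preserved by $|x|\nabla_x$, $|y|\nabla_y$ and $(\lambda+|z|)\nabla_z$.

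Let $W_s$ be this kernel for profiles $g_s,h_s$ that evolve as in (\ref{prop}). The derivative $\partial_s$ of $g_sh_s$ cancels $\hat L_x+\hat L_y$. On $W'$ and on the cutoff $\zeta$, each of the operators $\partial_s$, $\hat L_x$, $\hat L_y$ costs a factor $1/s$. Together with the errors in (\ref{B}), this gives
\begin{equation}
(\cL_4-\partial_s)W_s=\zeta(z/\lambda)\,\hat B(g_sh_sw)+(s_0/s)^{2\kappa}\,O(\lambda^\xi\Omega_{a+2}).\label{gen}
\end{equation}
The whole right side is $(s_0/s)^{2\kappa}O(\Omega_{a+\gamma})$.

By incompressibility, $\cL_4$ and $\sum_iv(r_i)\cdot\nabla_i$ map neutral kernels to neutral kernels. So (\ref{ito}) applies to $[W_s]_t$. Since $\cE(t)$ decays (see (\ref{energy}) below), applying it to $\int_{s_0}^\infty W_s\,ds$ yields
\begin{equation}
\Big\langle\int_t^\infty[W_{s_0}]_{t'}\,dt'\Big\rangle_t
=\int_{s_0}^\infty\!ds\,\Big\{[W_s]_t+\Big\langle\int_t^\infty[(\cL_4-\partial_s)W_s]_{t'}\,dt'\Big\rangle_t\Big\}.\label{step}
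\end{equation}

\subsection{Moments of the increments}

By (\ref{ito}), $(p_{s+t-t'})_{t'}$ is a martingale in $t'\le t$. Letting $s\to0$ gives $\av{\cE(t)}_{t'}=(p_{t-t'})_{t'}\lesssim(t-t')^{-1/\nu}$. Since $\cE$ does not increase, $\cE(t)^n\le\prod_{i=1}^n\cE(it/n)$. Successive conditioning then gives, for all $p$,
\begin{equation}
\|\cE(t)\|_p\lesssim(1+t)^{-1/\nu}.\label{energy}
\end{equation}

From here to the end of Appendix \ref{C} we assume (\ref{range}), so that $\nu<1/3$. Suppose that $m(s,0)\lesssim s/\tau_0$ with $0<\tau_0\le1$, and put $\vartheta=\tau_0+t$. We claim that for all $\alpha<1$ and $p\ge2$,
\begin{equation}
\|m(s,t)\|_p\lesssim(s/\vartheta)^\alpha .\label{m}
\end{equation}
The constants depend on $f$ only through its $L^1$ and $L^\infty$ norms and the constant in the hypothesis. Sharp bounds on the first moment are known \cite{GGM,DGP}, but we need all moments.

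Let $j(s,t)=\partial_sm=-(\partial_sp_s)_t$, so that $|j|\lesssim m/s$. With $s'=s+t-t'$, the process $j(s',t')$ is a martingale in $t'$. By (\ref{Cbound}) and (\ref{crude}), its quadratic variation grows at a rate at most of order
\[
s'^{-2}N_\gamma(s',t')\lesssim s'^{-2}\,m(s',t')\,\cE(t')^{1-\nu}.
\]
Start it at $t'=t/2$ if $t\ge\tau_0$, and at $t'=0$ otherwise. In both cases its starting value is $O(1/\vartheta)$ and $\tau_0+t'\asymp\vartheta$ on the whole interval. Also $\|\cE(t')^{1-\nu}\|_p\lesssim1/\vartheta$ by (\ref{energy}).

Assume that (\ref{m}) holds for some $\alpha\in[0,1)$; it does for $\alpha=0$. The Burkholder inequality gives
\[
\|j(s,t)\|_p\lesssim\frac1\vartheta+\Big[\frac1\vartheta\int_s^\infty\Big(\frac{s'}\vartheta\Big)^\alpha\frac{ds'}{s'^2}\Big]^{1/2}
\lesssim\frac1\vartheta\Big[1+\Big(\frac s\vartheta\Big)^{(\alpha-1)/2}\Big].
\]
Integrating over $s$ from zero gives (\ref{m}) with the exponent $(1+\alpha)/2$ for $s\le\vartheta$. For $s>\vartheta$ the bound is trivial. Iteration proves the claim.

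The condition $3\gamma<d$ enters through $2-3\nu>1$. Choosing $\alpha$ close to one in (\ref{m}), and using (\ref{crude}) and (\ref{energy}), we obtain
\begin{equation}
\|N_{2\gamma}(s,t)\|_p+\|N_{3\gamma}(s,t)\|_p\lesssim\min\{s/\vartheta,\,(1+t)^{-1/\nu}\}^{1+\eta}.\label{N}
\end{equation}
Except in Appendix \ref{sep} we take $\tau_0=1$. Define $T(s,t)=\av{\int_t^\infty N_{3\gamma}(s,t')\,dt'}_t$. Then (\ref{N}) and Doob's inequality give
\begin{equation}
\|\sup_tT(s,t)\|_p\lesssim\bar s^{\,1+\eta}.\label{T}
\end{equation}

\subsection{The dissipation field}

Define
\[
u_g(R,t)=\tfrac12\int g(x)|\Delta_xf_t(R)|^2dx,\qquad
|u|_*^2=\iint\frac{u(R)u(R')}{|z|^{2\gamma}}\,dR\,dR',\qquad
\tn u^2=\int_0^\infty\av{|u|_*^2}\,dt .
\]
These are Hilbert norms, since the Fourier transform of $|z|^{-2\gamma}$ is a positive multiple of $|k|^{2\gamma-d}$. Any $w$ that is homogeneous of degree $-2\gamma$ and smooth for $z\ne0$ has a Fourier transform $O(|k|^{2\gamma-d})$. Therefore
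\begin{equation}
\Big|\iint w(z)\,u(R)u'(R')\,dR\,dR'\Big|\lesssim|u|_*|u'|_* .\label{mult}
\end{equation}

Take $h=g$ with $\int g=0$, and $w=|z|^{-2\gamma}$. By (\ref{W}), $[W_{s_0}]$ differs from $|u_g|_*^2$ by $O(s_0N_{3\gamma})$. So (\ref{gen}) and (\ref{step}) give
\begin{equation}
\Big\langle\int_t^\infty|u_g|_*^2\,dt'\Big\rangle_t\lesssim s_0T(s_0,t)+\int_{s_0}^\infty(s_0/s)^{2\kappa}\{N_{2\gamma}(s,t)+T(s,t)\}\,ds .\label{second}
\end{equation}
If also $q(g)=0$, then $\kappa=2$, and (\ref{N}) and (\ref{T}) give $\tn{u_g}\lesssim s_0^{1+\eta}$.

Put $\cD^s=u_{\partial_sp_s}$. For $s/2\le s'\le s$, the profile $s(\partial_sp_s-\partial_{s'}p_{s'})$ has zero integral and zero $q$. Hence $\tn{\cD^s-\cD^{s'}}\lesssim s^\eta$. Thus $\cD^s$ converges as $s\to0$ to a field $\cD$ with $J(f)=\tn\cD^2<\infty$. Subtracting $q(g)\partial_sp_s/\gamma d$ from any profile $g$ of size $s$ with zero integral, we find
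\begin{equation}
\tn{u_g-q(g)\cD/\gamma d}\lesssim s^{1+\eta}.\label{yaglom}
\end{equation}
This is a mean-square form of the Yaglom law, whose averaged form is proved in \cite{DGP}.

To see that $\cD\neq0$, let $\psi(R)=1-\zeta(R/R_0)$ with $R_0$ large. Apply It\^o's formula, in the frame $v(0,t)=0$, to
\[
\iint\psi(R)\,p_s(x)\,f_t(R+x/2)f_t(R-x/2)\,dx\,dR .
\]
The drift terms with derivatives of $\psi$ are $O(R_0^{-\gamma})$, uniformly in $s\le1$. The term with $\hat Lp_s$ equals $-\int\psi\cD^s\,dR+O(\lambda^2/s)$. Letting $s\to0$, we get
\[
\int_0^1\!dt\int\psi\av\cD\,dR=\int\psi f^2dR-\int\psi\av{f_1^2}\,dR+O(R_0^{-\gamma}),
\]
where $f_1$ is $f_t$ at $t=1$. This is the balance that identifies $\cD$ as the dissipation density. As $R_0\to\infty$ the right side tends to $\cE(0)-(p_1)_0>0$. Hence $J(f)>0$.

\subsection{The leading term}

Let $g_{\alpha\mu}=|x|F_\epsilon'Y_{\alpha\mu}$, a profile of size $\tau$ that contains only $l=2$. From now on, let $W_s$ be the sum over indices of the kernels built from $g_{s,\alpha\mu}$, $g_{s,\beta\nu}$ and $w=A_{\alpha\mu,\beta\nu}$. Here $a=\gamma$ and $\kappa=\delta/\gamma>2$.

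The tensor $A$ is traceless in $\alpha\mu$ and in $\beta\nu$. So the expansion of $C$ in (\ref{B}), together with (\ref{Cbound}) and (\ref{W}), gives
\begin{equation}
S=W_\tau+O(\epsilon^2\Omega_{\gamma+2}),\qquad|[S-W_\tau]_t|\lesssim\tau^2N_{3\gamma}(\tau,t).\label{SW}
\end{equation}
Since $\xi>\gamma$, we have $\lambda^\xi\Omega_{\gamma+2}\le s\,\Omega_{3\gamma}$. Replacing $\zeta$ by one in (\ref{gen}) causes an error of the same order. Thus
\begin{equation}
[(\cL_4-\partial_s)W_s]_t=\sum\iint w'(z)\,u_{g'}(R)u_{h'}(R')\,dR\,dR'+(\tau/s)^4\,O(sN_{3\gamma}).\label{first}
\end{equation}
The finite sum runs over the terms produced by $\hat B$. Each $w'$ is homogeneous of degree $-2\gamma$. Each of $g',h'$ is either $g_{s,\alpha\mu}$ or $x_\rho\partial_\sigma g_{s,\alpha\mu}$. It therefore has zero integral and equals $(\tau/s)^2$ times a profile of size $s$.

Insert (\ref{first}) into (\ref{step}) at $t=0$, and use (\ref{mult}) and (\ref{yaglom}) to replace each $u_{g'}$ by $q(g')\cD/\gamma d$. Three errors arise: from this replacement, from the last term of (\ref{first}), and from the initial term $[W_s]_0$. By (\ref{yaglom}), (\ref{T}) and (\ref{init}), each is at most of order
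\[
\int_\tau^\infty(\tau/s)^4s^{2+\eta}\,ds\lesssim\tau^{3+\eta}.
\]
The error from (\ref{SW}) is also $O(\tau^{3+\eta})$.

Since $q(g_{s,\alpha\mu})=0$, only the first term of $\hat B$ survives. Integration by parts and the angular average give
\[
q(x_\rho\partial_\sigma g_{s,\alpha\mu})=-\gamma\int|x|^\gamma\hat x_\rho\hat x_\sigma\,g_{s,\alpha\mu}\,dx
=-\frac{2\gamma\,\Pi_{\alpha\mu,\sigma\rho}}{d(d+2)}\,\tau\,k\Big(\frac s\tau-1\Big),
\]
where $\Pi$ projects on symmetric traceless tensors. Contracting two factors $A$ with two factors $\Pi$ gives $a_0|z|^{-2\gamma}$. Therefore
\[
\int_0^\infty\av{[S]_t}\,dt=\frac{4a_0J(f)}{d^4(d+2)^2}\,\tau^3\int_0^\infty k^2(t)\,dt+O(\tau^{3+\eta}).
\]
With (\ref{exact}), this is (\ref{main}).

It remains to check that $0<c_\chi<\infty$. By (\ref{prop}), $|k(t)|\lesssim(1+t)^{-1}$. The longitudinal component of $A$ at $|z|=1$ is $\xi(\xi-1)\ne0$, so $a_0>0$. The identity $\hat L|x|^{2\gamma}=2\gamma(d+\gamma)|x|^\gamma$ gives
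\[
k(0)=-(d+\gamma)\int|x|^\gamma F_2\,dx=\frac1{2\gamma}\int|x|^{2\gamma}\chi\,dx .
\]
For $\gamma<1$ and $\int\chi=0$, the last integral is a negative multiple of $\int\hat\chi(p)|p|^{-d-2\gamma}dp$. As $\chi$ is a covariance, $\hat\chi\ge0$, and so $k(0)<0$. Since $k$ is continuous, (I) follows.

\section{The four-point function at separated points}\label{sep}

For filters with disjoint supports, the reducible part of $F_4$ decays faster than any power of $\ell$. Polarizing (\ref{main}) shows that the limit in (II) exists and equals $c_\chi J(f_1,\dots,f_4)$, where $J$ is now the symmetric four-linear form. We must show that this form is not concentrated at coinciding points.

Consider filters that are uniformly bounded, are supported in a fixed ball, and have the Lipschitz constant $O(1/h)$, where $h$ is a small length. They satisfy the hypothesis of (\ref{m}) with $\tau_0=h^\gamma$. Apply (\ref{step}) with both profiles equal to $\partial_sp_s$ and with $w=|z|^{-2\gamma}$, and let $s_0\to0$. This gives
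\[
\Big|J(f)-\int_0^\infty|\cD^s(\cdot,0)|_*^2\,ds\Big|\lesssim\int_0^\infty\frac{ds}{s^2}\Big\{\min[sN_{3\gamma}(s,0),N_{2\gamma}(s,0)]+T(s,0)\Big\}.
\]
By (\ref{N}), the right side is at most of order
\[
1+\ln\frac1{\tau_0}+\int_0^\infty\frac{(1+t)^{-\eta/\nu}}{\tau_0+t}\,dt\lesssim\ln\frac1h .
\]
By polarization, $J(f_1,\dots,f_4)$ is therefore equal, up to $O(\ln(1/h))$, to the average over the three pairings of
\begin{equation}
\int_0^\infty\!ds\iint|z|^{-2\gamma}\,\cD^s_{ij}(R)\,\cD^s_{kl}(R')\,dR\,dR',\qquad
\cD^s_{ij}=\tfrac12\int\partial_sp_s\,\Delta_xf_i\,\Delta_xf_j\,dx .\label{pairing}
\end{equation}

Let $\Theta\ge0$ be a nonzero smooth function of period one, supported in $(0,1/2)$ modulo one. Let $\psi,\psi'$ be nonzero smooth bumps with disjoint supports, and let $r^1$ denote the first coordinate. Take
\[
f_1=\psi\,\Theta(r^1/h),\quad f_2=\psi\,\Theta(r^1/h+\tfrac12),\quad
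f_3=\psi'\,\Theta(r^1/h),\quad f_4=\psi'\,\Theta(r^1/h+\tfrac12).
\]
Their supports are disjoint. Put $s=h^\gamma s'$ in (\ref{pairing}) and let $h\to0$ at fixed $s'$. The fields $h^\gamma\cD^s_{ij}$ are bounded. For $i\in\{1,2\}$ and $j\in\{3,4\}$ they tend to zero in $L^1$. The field $h^\gamma\cD_{12}^s$ is, up to $o(1)$ in $L^1$, the product of $\psi^2$ and a rapidly oscillating periodic function. The mean of that function is $-dH/ds'$, where
\[
H(s')=\int dx\,p_{s'}(x)\int_0^1\Theta(y)\,\Theta(y+x^1+\tfrac12)\,dy .
\]
The same holds for $\cD^s_{34}$ with $\psi'$. Note that $H(0)=0$ and $H(s')>0$ for $s'>0$.

By (\ref{crude}), the integrand over $s'$ is bounded by a constant times $s'^{-2}\min(1,s')^{2-2\nu}$, which is integrable. Dominated convergence gives
\[
\lim_{h\to0}h^\gamma J(f_1,\dots,f_4)=\frac13\int_0^\infty\Big(\frac{dH}{ds'}\Big)^2ds'\iint\frac{\psi^2(R)\,\psi'^2(R')}{|R-R'|^{2\gamma}}\,dR\,dR'>0 .
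\]
Any sufficiently small fixed $h$ thus proves (II).

\section{Moments of arbitrary order}\label{C}

We show that $\|M\|_p\lesssim\tau^{3/2}$ for all $p$. By (\ref{wick}), this gives the upper bounds in (\ref{high}). The lower bound follows from (I) and from $\av{M^n}\ge\av{M^2}^{n/2}$ for even $n$.

\subsection{Reduction to conditional averages}

Let $\Lambda_t=\int_0^t[S]_{t'}\,dt'$ be the quadratic variation of $M$, and let $V_t=\av{\Lambda_\infty-\Lambda_t}_t$. All moments of $\Lambda_\infty$ are finite, by (\ref{energy}) and $[S]_t\lesssim\cE(t)$. We use Garsia's argument \cite{Gar}. Average the identity
\[
\Lambda_\infty^n=n(n-1)\int_0^\infty\Lambda_t^{n-2}(\Lambda_\infty-\Lambda_t)\,d\Lambda_t ,
\]
replace $\Lambda_\infty-\Lambda_t$ by $V_t$, and apply H\"older's inequality. The result is $\|\Lambda_\infty\|_n\le n\|\sup_tV_t\|_n$. By the Burkholder inequality, it is then enough to show that $\|\sup_tV_t\|_p\lesssim\tau^3$.

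Equations (\ref{step}), (\ref{mult}), (\ref{SW}) and (\ref{first}) give
\begin{equation}
V_t\lesssim\tau^2T(\tau,t)+\int_\tau^\infty|[W_s]_t|\,ds
+\int_\tau^\infty\Big(\frac\tau s\Big)^4\Big\{sT(s,t)+\sum_g\Big\langle\int_t^\infty|u_g|_*^2\,dt'\Big\rangle_t\Big\}ds ,\label{V}
\end{equation}
where the sum is over finitely many profiles of size $s$ with zero integral.

\subsection{Bound at a fixed time}

With $s'=s+t-t'$, apply (\ref{ito}) to $[W_{s'}]_{t'}$ for $0\le t'\le t$. By (\ref{gen}) and (\ref{crude}), the drift is at most of order $(\tau/s')^4m^{2-2\nu}$, where $m=m(s',t')$.

The noise is $[(v_x\cdot\nabla_x+v_y\cdot\nabla_y+v_z\cdot\nabla_z)W_{s'}]$. We omit the common factor $(\tau/s')^4$ and bound its variance. The terms with $W'$ or with $\nabla_z$ have a standard deviation at most of order $N_{3\gamma/2}\lesssim m^{2-3\nu/2}$, by Minkowski's inequality. The remaining term with $\nabla_x$ has the form
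\[
\iint v_x\cdot\nabla g(x)\,|\Delta_xf(R)|^2\,(w_{s'}*u_h)(R)\,dx\,dR ,
\]
with profiles $g,h$ of size $s'$. By (\ref{Cbound}) and (\ref{crude}), its variance is at most of order $\sup|w_{s'}*u_h|^2N_\gamma\lesssim m^{4-3\nu}$. The term with $\nabla_y$ is the same.

Using (\ref{init}) at $t'=0$, then (\ref{m}) and the Burkholder inequality, we find for $s\le1$
\begin{equation}
\|[W_s]_t\|_p\lesssim(\tau/s)^4\Big\{s^{2+\eta}+s^{1+\alpha(2-2\nu)}+s^{1/2+\alpha(2-3\nu/2)}\Big\}\lesssim(\tau/s)^4s^{2+\eta}.\label{fixed}
\end{equation}
The last step holds for $\alpha$ close to one because $\nu<1/3$. For $s\ge1$ we simply have $|[W_s]_t|\lesssim(\tau/s)^4$.

\subsection{Supremum over time}

Let $s\le1$, and let $Z_t$ be either $s\,j(s,t)$ or $(s/\tau)^4[W_s]_t$. We have shown that $\|Z_t\|_p\lesssim s^c$, with $c=\alpha$ and $c=2+\eta$ respectively. Also $\|Z_t\|_p\lesssim(1+t)^{-1}$ by (\ref{energy}), and (\ref{ito}) gives $\|Z_t-Z_{t'}\|_p\lesssim s^{-1}|t-t'|^{1/2}$ for $|t-t'|\le1$. Interpolating these three bounds, for small $\beta>0$,
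\[
\|Z_t-Z_{t'}\|_p\lesssim s^{c(1-2\beta)-\beta}\,|t-t'|^{\beta/2}(1+t)^{-\beta}.
\]
Apply Kolmogorov's continuity estimate with $p>2/\beta$ on each unit interval, and sum the $p$-th powers. This gives $\|\sup_t|Z_t|\|_p\lesssim s^{c'}$ for every $c'<c$.

Thus (\ref{fixed}) holds with the supremum over $t$ inside the norm. So does the bound $\|m(s,t)\|_p\lesssim\bar s^{\,\alpha}$, by integration of $j$. It follows that $\|\sup_tN_{2\gamma}(s,t)\|_p\lesssim\bar s^{\,1+\eta}$. Now (\ref{second}) with $\kappa=1$, and (\ref{T}), bound the supremum of the braces in (\ref{V}) by a constant times $s^2$ in every norm $\|\cdot\|_p$. Hence
\[
\|\sup_tV_t\|_p\lesssim\tau^{3+\eta}+\int_\tau^\infty(\tau/s)^4s^2\,ds\lesssim\tau^3 ,
\]
which proves (III).

\section{The case $\gamma\ge d/3$ in two and three dimensions}

Equations (\ref{prop})--(\ref{energy}) and the first relation in (\ref{SW}) hold for all $0<\gamma<2$. Here we need only the first moment of $m$, which is known exactly: $\av{m(s,t)}=(p_t-p_{t+s})_0$. Thus $\int_0^\infty\av m\,dt\lesssim\bar s$. For $b\ge d$ and $\lambda\le1$, the bounds $e_s\lesssim1$ and $\int e_s\lesssim m$ give $N_b\lesssim\lambda^{d-b-\eta}m$ for every $\eta>0$. Therefore
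\begin{equation}
\int_0^\infty\av{N_b}\,dt\lesssim\lambda^{d+\gamma-b-\eta}.\label{Nd}
\end{equation}
For $\lambda\ge1$, all the terms below are bounded after integration over time.

Use (\ref{step}) with the quadrupole kernels $W_s$, and note that $\gamma+2\ge d$. By (\ref{Nd}), the difference $S-W_\tau$ contributes $O(\epsilon^{d-\eta})$. Apart from the factor $(\tau/s)^{2\delta/\gamma}$, the error term of (\ref{gen}) contributes $O(\lambda^{d-\gamma-\eta})$. So does the initial term, by (\ref{init}).

The term with $\hat B$ obeys the same bound. If $2\gamma\ge d$, this follows from (\ref{Nd}) with $b=2\gamma$. If $2\gamma<d$, we use (\ref{mult}) and (\ref{second}) with $\kappa=1$. Removing the cutoff $\zeta$ now costs $O(\lambda^{d-2\gamma}m)$, whose time integral is $O(\lambda^{d-\gamma})$. Both terms in the braces of (\ref{second}) are $O(\lambda^{d-2\gamma-\eta})$, by (\ref{init}) and (\ref{Nd}). Since $3\gamma\ge d$, the integral in (\ref{second}) is dominated by its lower limit. Hence $\tn{u_g}^2\lesssim\lambda^{d-\gamma-\eta}$ for a profile of size $s\le1$ with zero integral.

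Collecting the terms and using $2\delta>4>d$,
\[
\av{M^2}\lesssim\epsilon^{d-\eta}+\int_\tau^\infty(\tau/s)^{2\delta/\gamma}\,\bar s^{\,(d-\gamma-\eta)/\gamma}\,ds\lesssim\epsilon^{d-\eta}.
\]
This proves (IV).

\end{document}
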